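\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{observation}[theorem]{\bf Observation}

\begin{document}

\title{Tight bounds for degenerate and star colorings\\ of graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the largest degenerate, star and degenerate star
chromatic numbers of graphs of Euler genus $g$. All three, and their list versions, are
$\Theta(g^{3/5}/(\log g)^{1/5})$. This improves the upper bound $O(g^{3/5})$ of Mohar and
\v Spacapan. For degenerate colorings it also raises the exponent in the lower bound from
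$4/7$ to $3/5$. The main tool is a lower bound on the probability that no two conflicting
events occur, for conflict graphs without $K_4$.
\end{abstract}

\section{Concepts}

Graphs are finite and simple, and logarithms are natural. A proper coloring is {\em acyclic}
if it has no two-colored cycle, and it is a {\em star coloring} if it has no two-colored path
$P_4$ on four vertices. In a star coloring, any two color classes induce a forest of stars.
A coloring is {\em degenerate} if, for every $j\ge1$, every subgraph that uses at most $j$
colors has a vertex of degree less than $j$. A {\em degenerate star coloring} has both of the
last two properties. We write $\chi_a,\chi_s,\chi_d,\chi_{sd}$ for the least number of colors
in colorings of these four kinds. The list versions $\ch_a,\ch_s,\ch_d,\ch_{sd}$ are the least
list sizes that guarantee such a coloring from arbitrary lists $L(v)$. A set of vertices is
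{\em rainbow} if its colors are pairwise distinct.

Alon, Mohar and Sanders \cite{AMS} showed that the largest acyclic chromatic number of a graph
of Euler genus $g$ lies between $\Omega(g^{4/7}/(\log g)^{1/7})$ and $O(g^{4/7})$. For star
colorings, Albertson et al.~\cite{ACKKR} gave the bound $O(g)$. Mohar and \v Spacapan
\cite{MS} proved that $\ch_{sd}=O(g^{3/5})$, and found graphs with
$\chi_s=\Omega(g^{3/5}/(\log g)^{1/5})$. For $\chi_d$ their lower bound is the one inherited
from acyclic colorings.

The upper bound in \cite{MS} is derived from the estimate $\ch_{sd}=O(\Delta^{3/2})$ for graphs
of maximum degree $\Delta$, which extends a theorem of Fertin, Raspaud and Reed \cite{FRR}.
A logarithmic saving in bounds of this type is known under sparsity assumptions. Following
work of Chuet \cite{Chuet} on frugal colorings, Lu, Ying and Song \cite{LYS} proved that
$\chi_s=O(\Delta^{3/2}/(\log\Delta)^{1/2})$ when certain bipartite graphs, such as $K_{2,r}$
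or $C_{2r}$, are excluded. These results do not cover all graphs of genus $g$, which may contain
cliques of order $\Omega(\sqrt g)$.

\begin{table}[bht]
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
 & Lower bound in \cite{MS} & Upper bound in \cite{MS} & This paper\\
\hline\hline
$\ch_d$ & $\Omega(g^{4/7}/(\log g)^{1/7})$ & $O(g^{3/5})$ & $\Theta(g^{3/5}/(\log g)^{1/5})$\\
\hline
$\ch_s$ & $\Omega(g^{3/5}/(\log g)^{1/5})$ & $O(g^{3/5})$ & $\Theta(g^{3/5}/(\log g)^{1/5})$\\
\hline
$\ch_{sd}$ & $\Omega(g^{3/5}/(\log g)^{1/5})$ & $O(g^{3/5})$ & $\Theta(g^{3/5}/(\log g)^{1/5})$\\
\hline
\end{tabular}
\end{center}
\caption{Largest values for graphs of Euler genus $g$}
\label{table}
\end{table}

We close all three gaps in Table~\ref{table}. Theorem~\ref{genus} gives
$\ch_{sd}=O(g^{3/5}/(\log g)^{1/5})$ for every graph of Euler genus $g$, and
Theorem~\ref{lower} gives graphs for which both $\chi_d$ and $\chi_s$ have this order. The same
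bounds hold with the number of edges in place of the genus. We do not settle the logarithmic
gaps for acyclic colorings or for the bounds in terms of $\Delta$.

\section{Probabilistic approach}

In this section we estimate the probability that no two conflicting events occur. The plan
comes from OpenAI's proof of the Ajtai--Erd\H os--Koml\'os--Szemer\'edi conjecture on
independent sets in clique-free graphs \cite{OAI1}; see also \cite{OAI2}. There, a perturbation
of vertex weights controls the edges between two sets, and repeated splitting of vertices then
bounds the weight of triangles. Lemma~\ref{triangles} is a variant of that triangle bound. We
prove it in full, growing balls where \cite{OAI1} uses random walks. We then apply the method
to events that may depend on a common random variable.

Let $H$ be a graph with positive vertex weights $y_v$, and put $y(X)=\sum_{v\in X}y_v$. The
weight of an edge or a triangle is the product of the weights of its vertices. Let $\cE(H)$ and
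$\cT(H)$ be the total weights of the edges and of the triangles. We call $H$ {\em $s$-tame} if
the following holds. Whenever $A$ is a set of common neighbors of two adjacent vertices, and
$B$ is a set with $y(B)\le e^s$ and $y(N(u)\cap B)\ge10s$ for all $u\in A$, we have
$y(A)\le e^{-s}$.

\begin{lemma}\label{triangles}
There is an absolute constant $C_0$ with the following property. If every neighborhood in $H$
has weight at most $w$, and $H$ is $s$-tame for all $s$ with $2\le s\le\sqrt w$, then
$\cT(H)\le C_0\,\cE(H)$.
\end{lemma}

\proof
Let $w_0$ be a large constant. If $w\le w_0$, then $\cT(H)\le w_0\cE(H)$. Assume that $w>w_0$,
and put $s=\sqrt w$, $\delta=w^{-1/4}$ and $r=\lceil w^{1/3}\rceil$. We shall replace $H$ by a
graph whose neighborhoods have weight at most $10s$.

For a vertex $v$ let $B_0(v)=N(v)$, and obtain $B_{j+1}(v)$ from $B_j(v)$ by adding all $z$ with
$y(N(z)\cap B_j(v))\ge w^{-2}$. Counting edges gives $y(B_{j+1}(v))\le(1+w^3)\,y(B_j(v))$, so
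$y(B_r(v))\le w(1+w^3)^r\le e^s$. Call $v$ {\em bad for} $u$ if $v\in N(u)$ and
$y(N(u)\cap B_r(v))\ge10s$. By tameness, for each edge $vz$,
\begin{equation}\label{bad}
y\bigl(\{u\in N(v)\cap N(z)\,:\,v\text{ is bad for }u\}\bigr)\le e^{-s}.
\end{equation}

For each vertex $u$ we select disjoint subsets of $N(u)$, the {\em clusters} of $u$. Start with
the set $R$ of neighbors that are not bad for $u$, and repeat the following until $R$ is empty.
If some $v\in R$ has $y(N(v)\cap R)<\delta$, discard it from $R$. Otherwise take any $v\in R$,
put $X_j=B_j(v)\cap R$, and let $a_j$ be the weight of the edges of $H[R]$ that meet $X_j$.
Then $a_0\ge\delta^2/2$ and $a_r\le w^2$. Since $(1+\delta)^r>2w^2/\delta^2$, there is $j<r$
with $a_{j+1}\le(1+\delta)a_j$. The edges between $X_j$ and $R\setminus X_{j+1}$ weigh at most
$w^{-2}y(R)\le1/w\le\delta a_0$. Hence the edges between $X_{j+1}$ and $R\setminus X_{j+1}$ weigh
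at most
$$\delta a_0+(a_{j+1}-a_j)\le2\delta a_{j+1}.$$
Make $X_{j+1}$ a cluster and remove it from $R$. Its weight is less than $10s$, because $v$ is
not bad for $u$.

Consider the edges of $H[N(u)]$ that lie inside no cluster of $u$ and have no end that is bad
for $u$. They weigh at most $\delta\,y(N(u))+2\delta\,\cE(H[N(u)])$. Call a triangle {\em lost}
if, for one of its vertices $u$, the opposite edge lies inside no cluster of $u$. Multiplying by
$y_u$, summing over $u$ and using (\ref{bad}), we see that the lost triangles weigh at most
$(2\delta+2e^{-s})\cE(H)+6\delta\,\cT(H)$.

Let $H'$ have a vertex $(u,X)$ of weight $y_u$ for each cluster $X$ of $u$. Join $(u,X)$ to
$(v,Y)$ when $v\in X$ and $u\in Y$. Every triangle that is not lost lifts to $H'$, so
\begin{equation}\label{split}
\cT(H')\ge(1-6\delta)\cT(H)-3\delta\,\cE(H).
\end{equation}
The projection $(u,X)\mapsto u$ is a weight-preserving homomorphism that is injective on edges
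and on each neighborhood. Thus $\cE(H')\le\cE(H)$. Also $H'$ inherits tameness, since sets $A,B$
violating it would project to such sets in $H$. Neighborhoods in $H'$ weigh at most
$10\sqrt w\le w/16$.

Repeat the construction until the bound on the neighborhoods is at most $w_0$, and call the last
graph $H^*$. The successive values of $\delta$ at least double and are below $w_0^{-1/4}$, so their
sum is at most $1/12$. By (\ref{split}), each step multiplies the sum of the current triangle
weight and the original $\cE(H)$ by at least $1-6\delta$. Therefore
$\cT(H)+\cE(H)\le2(\cT(H^*)+\cE(H))\le2(w_0+1)\cE(H)$.
\qed

Now let $\xi_i$ $(i\in I)$ be finitely many independent random variables, each with finitely
many values. Let $\Gamma$ be a graph whose vertices are events. The vertices are partitioned
into {\em blocks} indexed by $I$, and the events of block $i$ are determined by $\xi_i$.
A {\em loose cycle} of length $j\ge1$ is a sequence $\alpha_1,\beta_1,\dots,\alpha_j,\beta_j$ of
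events such that $\alpha_t$ and $\beta_t$ are in the same block, these $j$ blocks are distinct,
$\beta_t\alpha_{t+1}\in E(\Gamma)$ for all $t$ (indices modulo $j$), and $\alpha_1\ne\beta_1$.

\begin{observation}\label{loose}
Suppose that $\Gamma$ has no loose cycle of length at most $5$. Then no edge lies inside a block,
and any two blocks are joined by at most one edge. Distinct events $\alpha,\beta$ at distance at
most $4$ lie in different blocks, and the only possible edge between these blocks is
$\alpha\beta$.
\end{observation}

\proof
The first assertion excludes loose cycles of lengths $1$ and $2$. Among all paths joining two
distinct events of one block, a shortest one gives a loose cycle of the same length. So a path
of length at most $4$ from $\alpha$ to $\beta$ visits distinct blocks. An edge other than
$\alpha\beta$ between the first and the last block would close it to a loose cycle.
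\qed

For a set $F$ of events, let $\bar F$ be the event that no member of $F$ occurs.

\begin{theorem}\label{avoid}
There is an absolute constant $\lambda\ge1$ such that the following holds for every
$\varepsilon>0$ and all $n\ge n_0(\varepsilon)$. Suppose that $\Gamma$ has at most $n$ vertices,
no $K_4$, and no loose cycle of length at most $5$. Suppose also that
\begin{equation}\label{small}
\Pr(\alpha\wedge\bar F)\le n^{-\varepsilon}\Pr(\bar\alpha\wedge\bar F)
\end{equation}
for every event $\alpha$ and every set $F$ of other events of its block. Then the probability
$Z$ that no two adjacent events occur satisfies
$$Z\ge\exp\Bigl(-\lambda\sum_{\alpha\beta\in E(\Gamma)}\Pr(\alpha)\Pr(\beta)\Bigr).$$
\end{theorem}

\proof
Put $\lambda=3C_0+7$ and $\rho=n^{-\varepsilon}$, and let $\nu_i$ be the law of $\xi_i$. For a
product $\mu$ of probability measures $\mu_i$ on the supports of the $\nu_i$, define
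$$\Phi(\mu)=\sum_{i\in I}\KL(\mu_i\|\nu_i)+\lambda\sum_{\alpha\beta\in E(\Gamma)}\mu(\alpha)\mu(\beta),$$
where $\KL(\mu_i\|\nu_i)=\sum_\sigma\mu_i(\sigma)\log(\mu_i(\sigma)/\nu_i(\sigma))$. We prove by
induction on $|I|$, with $n$ fixed, that $Z\ge e^{-\Phi(\mu)}$ for all $\mu$. The theorem is the
case $\mu=\nu$. There is nothing to prove if $I=\emptyset$. We may delete events of probability
zero, and we may assume that $\mu$ minimizes $\Phi$.

Put $x_\alpha=\mu(\alpha)$, $y_\alpha=\lambda x_\alpha$ and $h_\alpha=y(N(\alpha))$. As a function
of $\mu_i$ alone, $\Phi$ equals $\KL(\mu_i\|\nu_i)+\sum_\alpha h_\alpha\mu_i(\alpha)$ plus a
constant, where $\alpha$ runs over block $i$. By Gibbs' inequality, $\mu_i(\sigma)$ is therefore
proportional to $\nu_i(\sigma)\exp(-\sum h_\alpha)$, the sum being over the events of block $i$
that occur when $\xi_i=\sigma$. In particular all $x_\alpha$ are positive. For any other product
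measure $\mu'$, with $x'_\alpha=\mu'(\alpha)$, this formula gives
$$\KL(\mu'_i\|\nu_i)-\KL(\mu_i\|\nu_i)=\KL(\mu'_i\|\mu_i)-\sum_{\alpha\text{ in block }i}h_\alpha(x'_\alpha-x_\alpha).$$
The last sum cancels the linear part of the change in the edge term. Hence
\begin{equation}\label{expand}
\Phi(\mu')-\Phi(\mu)=\sum_i\KL(\mu'_i\|\mu_i)
+\lambda\sum_{\alpha\beta\in E(\Gamma)}(x'_\alpha-x_\alpha)(x'_\beta-x_\beta).
\end{equation}

\medskip
{\sc Claim 1:} For every event $\alpha$ we have $x_\alpha\le\rho e^{-h_\alpha}\le1/2$.

\medskip
{\em Proof:} Let $F$ contain each other event $\beta$ of the block independently with probability
$1-e^{-h_\beta}$. Averaging (\ref{small}) over $F$ and using the formula for $\mu_i$, we get
$e^{h_\alpha}x_\alpha\le\rho(1-x_\alpha)$. \qed

{\sc Claim 2:} With the weights $y$, we have $\cT(\Gamma)\le(C_0+1)\cE(\Gamma)$.

\medskip
{\em Proof:} Let $w=\log n$. By Claim 1, the events with $h_\alpha>w$ have total weight at most
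$\lambda\rho\le1$. So the triangles containing such an event weigh at most $\cE(\Gamma)$. By
Lemma~\ref{triangles}, it suffices to show that the graph induced by the other events is $s$-tame
for $2\le s\le\sqrt w$.

Let $A$ and $B$ be as in the definition of tameness. Since $\Gamma$ has no $K_4$, the set $A$ is
independent. We may assume that every member of $B$ has a neighbor in $A$. Then $A\cap B=\emptyset$,
and $A\cup B$ lies within distance $2$ of one event. By Observation~\ref{loose}, the members of
$A\cup B$ lie in distinct blocks, and the only edges among these blocks are those of
$\Gamma[A\cup B]$.

Put $t=e^{3s}$; then $(1+t)\rho\le1$ for large $n$. Define $\mu'$ as follows. In the block of
$\alpha\in A$, raise the probability of $\alpha$ to $(1+t)x_\alpha$, keeping the conditional laws
given $\alpha$ and given $\bar\alpha$. The relative entropy of this change is at most
$(1+t)\log(1+t)\,x_\alpha\le7st\,x_\alpha$. In the block of $\beta\in B$, condition on $\bar\beta$.
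The relative entropy is $-\log(1-x_\beta)\le2x_\beta$. Multiplying (\ref{expand}) by $\lambda$ and
using the minimality of $\mu$, we obtain
$$0\le7st\,y(A)+2y(B)+\tfrac12y(B)^2-10st\,y(A).$$
Thus $3st\,y(A)\le3e^{2s}$, and so $y(A)\le e^{-s}$. \qed

We turn to the induction step. Fix $i\in I$ and a value $\sigma$ of $\xi_i$. Let $K_\sigma$ be the
set of neighbors of those events of block $i$ that occur when $\xi_i=\sigma$. The members of
$K_\sigma$ lie in distinct blocks other than $i$. Obtain $\mu^\sigma$ from $\mu$ by conditioning
on $\xi_i=\sigma$ and on $\bar K_\sigma$.

Form a smaller system by removing $\xi_i$, deleting block $i$ and $K_\sigma$ from $\Gamma$, and
conditioning $\nu$ on $\bar K_\sigma$. It satisfies all the hypotheses, including (\ref{small}).
Let $\Phi_\sigma$ be its functional, and put
$p_\sigma=\nu_i(\sigma)\prod_{\beta\in K_\sigma}(1-\nu(\beta))$. The deleted edges contribute
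nothing to $\Phi(\mu^\sigma)$, so $\Phi(\mu^\sigma)=-\log p_\sigma+\Phi_\sigma(\mu^\sigma)$. By
induction,
$$Z\ge\sum_\sigma p_\sigma e^{-\Phi_\sigma(\mu^\sigma)}=\sum_\sigma e^{-\Phi(\mu^\sigma)}.$$

We evaluate $\Phi(\mu^\sigma)$ by (\ref{expand}). Only edges between two altered blocks matter.
Block $i$ is joined to the block of $\beta\in K_\sigma$ by a single edge $\alpha\beta$, and $\alpha$
occurs at $\sigma$. There is no loose cycle of length $3$, so an edge between the blocks of
$\beta,\gamma\in K_\sigma$ must be $\beta\gamma$, and it must form a triangle with an event $\alpha$
of block $i$ that occurs at $\sigma$. Consequently
$\Phi(\mu^\sigma)=\Phi(\mu)-\log\mu_i(\sigma)+R_i(\sigma)$, where
$$R_i(\sigma)=\sum_\alpha\Bigl(\,\sum_{\beta\in N(\alpha)}\bigl(-\log(1-x_\beta)-\lambda(1-x_\alpha)x_\beta\bigr)
+\lambda\sum_{\beta\gamma\in E(\Gamma[N(\alpha)])}x_\beta x_\gamma\Bigr)$$
and $\alpha$ runs over the events of block $i$ that occur at $\sigma$. Let $\bar R_i$ be the mean of
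$R_i$ under $\mu_i$. Jensen's inequality gives $Z\ge\exp(-\Phi(\mu)-\bar R_i)$ for every $i$. By
Claims 1 and 2,
$$\lambda^2\sum_{i\in I}\bar R_i\le(4-\lambda)\cE(\Gamma)+3\cT(\Gamma)\le0.$$
So $\bar R_i\le0$ for some $i$, which completes the induction.
\qed

\section{Degenerate star colorings for graphs with $m$ edges}

We first reduce degeneracy to the absence of configurations of bounded size. A {\em chain} in a
colored graph is a sequence of at least two distinct colored vertices in which every vertex but
the first is adjacent to an earlier one. Its {\em score} is $5$ plus the following contributions
from each vertex after the second:
\begin{itemize}
\item $+2$ if its color has not appeared earlier, and $-1$ otherwise;
\item a further $-1$ if it is adjacent to two earlier vertices of the same color.
\end{itemize}
The next lemma extends the argument for Claim 0 in the proof of \cite[Theorem 2.3]{MS} by one
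more step.

\begin{lemma}\label{chain}
A star coloring is degenerate if it has no chain with at most $14$ vertices and score at most~$2$.
\end{lemma}

\proof
Suppose that a subgraph $Q$ has minimum degree at least $j$ and uses at most $j$ colors. We work
inside $Q$. A monochromatic set $S$ sends at least $j|S|$ edges to at most $j-1$ other colors, so
it sends more than $|S|$ edges to some color.

Hence some vertex $x$ has two neighbors $y,z$ of one color, and $\{y,z\}$ sends three edges to some
color $P$. We may assume that two of them are $yu$ and $yv$, with $u\ne x$. As $zxyu$ is not
two-colored, $P$ is not the color of $x$. The third edge ends at a vertex $w\notin\{u,v\}$, since
otherwise $z,y,u,v$ would span a two-colored $P_4$. The chain $x,y,z,u,v,w$ has score at most $4$.

We use two facts about a monochromatic triple $S$ on a chain.

(i) If $S$ sends four edges to a color that is not on the chain, then the chain can be extended by
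three or four vertices of that color so that the score drops by at least $1$. Indeed, two of the
four edges share an end in $S$, and their other ends are leaves of a two-colored star. The
remaining two edges end either at two further vertices, or at one further vertex that has two
neighbors in $S$. The score changes by at most $2-3$ or $2-2-1$, respectively.

(ii) The triple $S$ sends at most $3$, $3$ or $4$ edges to a monochromatic set of size $1$, $2$ or
$3$, respectively. This is because the edges form a star forest, which is disconnected in the last
two cases.

At most one vertex outside our chain is adjacent to it and repeats one of its colors, for two such
vertices would bring the score down to $2$. By (ii), the triple $\{u,v,w\}$ sends at most $7$ edges
to the colors of $x$ and $y$. Since $3j-7>3(j-3)$, it sends four edges to a new color. By (i), we
get a chain with four colors, at most $10$ vertices and score at most $3$.

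No vertex outside this chain is adjacent to it and repeats one of its colors. So a triple of the
fourth color on the chain sends at most $3+3+4=10$ edges to the first three colors. Since
$3j-10>3(j-4)$, we can apply (i) again. This gives a chain with at most $14$ vertices and score at
most $2$, a contradiction.
\qed

The following observation, like its use in the next section, is taken from \cite{MS}.

\begin{observation}\label{add}
If a proper coloring of $G$ is degenerate on $G-v$, and either $N(v)$ is rainbow or the color of
$v$ is used nowhere else, then it is degenerate on $G$.
\end{observation}

\proof
Let $Q$ contain $v$, have minimum degree at least $j$ and use at most $j$ colors. In the first case
$v$ and its neighbors use $j+1$ colors. In the second case $Q-v$ has minimum degree at least $j-1$
and uses at most $j-1$ colors. Both are impossible.
\qed

\begin{theorem}\label{edges}
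There is a constant $C_1\ge3$ such that the following holds for all large $m$. Put
$k=\lceil m^{3/5}/(\log m)^{1/5}\rceil$ and $d=m/k$. Let $G$ have at most $m$ edges and no isolated
vertices, and let every list have at least $6C_1k$ colors. Then there are a degenerate star list
coloring of $G$ and a set $W$ of at most $C_1k$ vertices such that
\begin{itemize}
\item[\rm(a)] the color of each vertex of $W$ is used nowhere else;
\item[\rm(b)] every vertex outside $W$ has degree at most $d$;
\item[\rm(c)] every vertex of degree at most $16$ has a rainbow neighborhood.
\end{itemize}
\end{theorem}

\proof
Note that $m=k^{5/3+o(1)}$ and $d=k^{2/3+o(1)}$. With $\lambda$ from Theorem~\ref{avoid}, put
$$\eta=\tfrac1{200},\quad C=\lceil10\lambda/\eta\rceil,\quad C_1=14C+3,\quad
M=\lceil k^{1-3\eta}\rceil,\quad c=k^{1/3+\eta}.$$
Let $V_2$ be the set of vertices of degree greater than $d$, let $V_1$ be the set of those with
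degree in $(dk^{-\eta},d\,]$, and let $V_0$ be the rest. Then $|V_2|\le2k$ and
$n_1:=|V_1|\le2k^{1+\eta}$. Unless $G$ is named, neighbors, walks and chains below are taken in
$G-V_2$.

Put each color independently into a reserve with probability $1/3$, into a palette $P_0$ with
probability $1/3$, and into each of the palettes $P_1,\dots,P_M$ with probability $1/(3M)$. By
Chernoff's bound we can fix an outcome in which every list has at least $C_1k$ reserved colors, at
least $k$ colors in $P_0$, and at least $k/M$ colors in each of $P_1,\dots,P_M$.

We color $G-V_2$ in two random stages. First, each vertex of $V_1$ joins one of $M$ {\em parts},
uniformly and independently. Then the vertices independently choose colors. A vertex $v\in V_0$
takes a uniform color from $L(v)\cap P_0$. A vertex $v$ in part $i$ stays {\em blank} with
probability $k^{-2\eta}$, and otherwise takes a uniform color from $L(v)\cap P_i$. Over both stages,
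the vertices are independent and each receives any given color with probability at most $1/k$.
A pair is {\em monochromatic} if its vertices are not blank and have the same color.

A pair of vertices is {\em good} if it has at most $c$ common neighbors and is joined by at most
$k^{1+\eta}$ walks of length $3$. A {\em defect} is one of the following:
\begin{itemize}
\item[(D1)] a blank vertex;
\item[(D2)] a monochromatic pair that is an edge, or is not good, or lies in $N_G(v)$ for some $v$
with $\deg_G(v)\le16$;
\item[(D3)] a $P_4$ that meets $V_0$ and whose two pairs of alternate vertices are monochromatic;
\item[(D4)] a chain with at most $14$ vertices and score at most $2$, all of whose monochromatic
pairs are good.
\end{itemize}

{\sc Claim 1:} The expected number of defects is at most $k^{1-\eta+o(1)}$.

\medskip
{\em Proof:} For (D1) it is at most $n_1k^{-2\eta}$. There are at most $2md$ walks of length $2$ and
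at most $2md^2$ walks of length $3$, so at most $k^{2-\eta+o(1)}$ pairs are not good. Only $O(m)$
other pairs can give (D2), and a pair is monochromatic with probability at most $1/k$. In (D3) one
of the two pairs lies in $V_0$, since $P_0$ is used only there. So an inner vertex of the path is in
$V_0$, and the expectation is at most $md^2k^{-\eta}/k^2=k^{1-\eta+o(1)}$.

For (D4), fix one of the boundedly many patterns of adjacencies and repeated colors. The first two
vertices can be chosen in at most $2m=k^{5/3+o(1)}$ ways. Each later vertex has at most
$d=k^{2/3+o(1)}$ choices, and at most $c=k^{1/3+\eta}$ if it is adjacent to an earlier monochromatic
pair. Each repeated color costs a factor $1/k$ in probability. A pattern of score $\theta$ therefore
contributes at most $k^{\theta/3+12\eta+o(1)}$, and $\theta\le2$. \qed

Let $\Gamma_0$ be the graph whose vertices are the good pairs in $V_1$. Two disjoint pairs are
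adjacent if some $P_4$ alternates between them. If $\alpha$ and $\beta$ are adjacent, then one
vertex of $\beta$ is a common neighbor of $\alpha$, and the other is adjacent to a vertex of
$\alpha$. Hence $\Gamma_0$ has maximum degree at most $D:=2cd=k^{1+\eta+o(1)}$, and at most $2d$
neighbors of a pair contain any given vertex. Moreover $\Gamma_0$ has at most $md^2$ edges.

\medskip
{\sc Claim 2:} The graph $\Gamma_0$ has at most $k^{29/6+6\eta+o(1)}$ copies of $K_4$.

\medskip
{\em Proof:} Let $\alpha_1,\dots,\alpha_4$ be pairwise adjacent. Suppose first that in one of the
pairs, say $\alpha_4$, each vertex is a common neighbor of one of the other three pairs. There are at
most $n_1^2D^2(3c)^2\le k^{14/3+6\eta+o(1)}$ such copies.

Otherwise each $\alpha_t$ has a vertex $v_t$ that is a common neighbor of none of the other pairs.
Its second vertex $u_t$ is then adjacent to all six vertices of the other pairs.

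Suppose that $v_1$ and $v_2$ have at least $k^{1/2}$ common neighbors. Choose $u_1$ and $v_1$ first.
The vertex $v_2\in N(u_1)$ is the second vertex of at least $k^{1/2}$ walks of length $3$ from $u_1$
to $v_1$. Since $\alpha_1$ is good, there are at most $k^{1/2+\eta}$ choices for $v_2$ and at most $c$
for $u_2$. Choosing $\alpha_3,\alpha_4$ as neighbors of $\alpha_1$, we get at most
$n_1^2k^{1/2+\eta}cD^2\le k^{29/6+6\eta+o(1)}$ copies.

In the remaining case choose $u_4$, then $v_1,v_2,v_3\in N(u_4)$, then $u_3\in N(v_1)\cap N(v_2)$,
then $v_4\in N(u_3)$, and finally the common neighbors $u_1,u_2$ of the good pair $\alpha_3$. This
gives at most $n_1d^3k^{1/2}dc^2\le k^{29/6+3\eta+o(1)}$ copies. \qed

After the first stage, let $\Gamma_1$ be the subgraph of $\Gamma_0$ induced by the pairs that lie
inside a part. The pairs inside part $i$ form block $i$. We identify a pair with the event that it is
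monochromatic, and we let $\xi_i$ be the coloring of part $i$.

\medskip
{\sc Claim 3:} The expected number of copies of $K_4$ and of loose cycles of length at most $5$ in
$\Gamma_1$ is $o(k)$.

\medskip
{\em Proof:} By Claim 2, the expected number of copies of $K_4$ is at most
$k^{29/6+6\eta+o(1)}M^{-4}\le k^{5/6+18\eta+o(1)}=o(k)$.

In a loose cycle the sets $\alpha_t\cup\beta_t$ are disjoint. The probability that each of them lies
inside a part is $\prod_tM^{1-|\alpha_t\cup\beta_t|}$. We sum this product, choosing the pairs in the
order $\beta_1,\alpha_2,\beta_2,\dots,\alpha_j,\beta_j,\alpha_1$. The pair $\beta_1$ contributes at
most $n_1^2/M\le k^{1+5\eta+o(1)}$. For each $t\ge2$, the pairs $\alpha_t$ and $\beta_t$ together
contribute at most
$$\frac DM\Bigl(1+\frac{2n_1}M+\frac{n_1^2}{M^2}\Bigr)\le k^{12\eta+o(1)}.$$
Finally, $\alpha_1$ is a neighbor of $\beta_j$ that shares at most one vertex with $\beta_1$. It
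contributes at most $D/M^2+4d/M\le k^{-1/3+3\eta+o(1)}$. The total is at most
$k^{2/3+56\eta+o(1)}=o(k)$. \qed

From now on, $\Pr$ refers to the second stage. A pair inside a part is monochromatic with probability
at most $M/k$. So the mean of $\sum_{\alpha\beta\in E(\Gamma_1)}\Pr(\alpha)\Pr(\beta)$ over the first
stage is at most
$$md^2k^{-2}=m^3k^{-4}\le k\log m\le2k\log k.$$
By Markov's inequality and Claims 1 and 3, we can fix the parts so that this sum is at most
$4k\log k$, the expected number of defects is at most $k^{1-\eta/2}$, and $\Gamma_1$ has at most $k$
of the subgraphs counted in Claim 3. Choose one vertex of $G$ from a pair of each such subgraph, and
let $W_1$ be the set of chosen vertices. Let $\Gamma$ be obtained from $\Gamma_1$ by deleting all
pairs that meet $W_1$.

We apply Theorem~\ref{avoid} to $\Gamma$ with $n=k^3$ and $\varepsilon=\eta/4$. It remains to check
(\ref{small}). Let $\alpha=\{u,v\}$. Making $v$ blank creates no monochromatic pair, so it maps the
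outcomes in $\alpha\wedge\bar F$ to outcomes in $\bar\alpha\wedge\bar F$. The map is injective, as the
color of $v$ can be read from $u$. It multiplies probabilities by at least
$k^{-2\eta}k/M\ge n^{\varepsilon}$. Thus (\ref{small}) holds, and with probability at least
$\exp(-4\lambda k\log k)$ no two adjacent pairs of $\Gamma$ are monochromatic.

Defects on disjoint vertex sets occur independently. So the probability that there are $Ck$ disjoint
defects is at most
$$\frac{(k^{1-\eta/2})^{Ck}}{(Ck)!}\le k^{-\eta Ck/2}\le\exp(-5\lambda k\log k).$$
Hence there is an outcome with no adjacent monochromatic pairs in $\Gamma$ and without $Ck$ disjoint
defects. Let $W$ consist of $V_2$, $W_1$ and the vertices of a maximal family of disjoint defects.
Then $|W|\le C_1k$, and $G-W$ contains no defect.

The coloring of $G-W$ is therefore complete and proper. The two monochromatic pairs of a two-colored
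$P_4$ in $G-W$ would be good and would lie inside parts, so they would be adjacent in $\Gamma$. Thus
we have a star coloring of $G-W$, and it is degenerate by Lemma~\ref{chain}. Give the vertices of $W$
distinct reserved colors from their lists. This creates no two-colored $P_4$, and by
Observation~\ref{add} the coloring stays degenerate. Properties (a) and (b) are clear, and (c) follows
from (a) and the absence of (D2).
\qed

\section{Degenerate star colorings for graphs of genus $g$}

We pass from edges to genus by the contraction scheme of \cite[Section 3]{MS}. A more generous notion
of reducibility lets us replace the discharging used there by a direct count.

Call an orientation of a properly colored graph {\em safe} if, for every arc from $y$ to $x$, no other
neighbor of $x$ has the color of $y$. A proper coloring is a star coloring if and only if it has a safe
orientation (cf.\ \cite{ACKKR,MS}). Indeed, the edges of every two-colored star can be directed away
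from its center, while the middle edge of a two-colored $P_4$ has no safe direction.

\begin{theorem}\label{genus}
Every graph $G$ that embeds in a surface of Euler genus $g\ge2$ satisfies
$$\ch_{sd}(G)=O\bigl(g^{3/5}/(\log g)^{1/5}\bigr).$$
\end{theorem}

\proof
Let $m$ be the larger of $156g$ and a sufficiently large constant. Take $k$, $d$ and $C_1$ as in
Theorem~\ref{edges}, and let all lists have at least $6C_1k$ colors. We prove by induction on $|V(G)|$
that there are a degenerate star list coloring and a set $W$ with $|W|\le C_1k$ such that (a) and (c)
of Theorem~\ref{edges} hold and
\begin{itemize}
\item[(b$'$)] $G-W$ has a safe orientation with all in-degrees at most $d$.
\end{itemize}
A vertex is {\em reducible} if it has degree at most $2$, or if it has degree at most $6$ and a
neighbor of degree at most $12$.

\medskip
{\sc Claim:} If $G$ has no reducible vertex, then $|E(G)|\le156g$.

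\medskip
{\em Proof:} Let $S$ and $B$ be the sets of vertices of degree at most $6$ and at least $13$,
respectively. Every vertex of $S$ has at least three neighbors, all of them in $B$. Euler's formula for
the bipartite graph between $S$ and $B$ gives $3|S|\le2(|S|+|B|+g)$, that is, $|S|\le2|B|+2g$. For $G$
itself it gives $\sum_v(\deg(v)-6)\le6g$. Hence
$$\frac1{13}\sum_{v\notin S}\deg(v)\le\sum_{v\notin S}(\deg(v)-6)-6|B|\le6g+3|S|-6|B|\le12g.$$
Every edge has an end outside $S$, and the claim follows. \qed

If there is no reducible vertex, Theorem~\ref{edges} applies, and (b) implies (b$'$). An isolated vertex
can be deleted and afterwards given any color not used on $W$. So let $v$ be a reducible vertex with a
neighbor $u$, chosen with $\deg(u)\le12$ if $\deg(v)\ge3$. Let $G^*$ be the simple graph obtained by
contracting $uv$ to a vertex named $u$, with the list $L(u)$. It embeds in the same surface and contains
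$G-v$. Apply the induction hypothesis to $G^*$, and restrict the coloring and the orientation to $G-v$.

The set $N_G(v)$ is rainbow. Indeed, $u$ is adjacent in $G^*$ to its other members, and if there are at
least two of them, then $\deg_{G^*}(u)\le12+6-2=16$ and (c) applies. Choose for $v$ a color of $L(v)$
that appears on none of the following:
\begin{itemize}
\item the vertices of $W$ and the neighbors of $v$;
\item the in-neighbors of the vertices of $N_G(v)\setminus W$;
\item the neighbors of those $x\in N_G(v)$ that have $\deg_G(x)\le16$.
\end{itemize}
At most $C_1k+6(d+17)<6C_1k$ colors are excluded. Direct all edges between $N_G(v)\setminus W$ and $v$
towards $v$.

Property (a) is preserved. The orientation is safe at $v$ because $N_G(v)$ is rainbow, and at the
neighbors of $v$ by the choice of color. The in-degree of $v$ is at most $6$ and no other in-degree has
grown, so (b$'$) holds. Together with (a), this shows that we have a star coloring. It is degenerate by
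Observation~\ref{add}. Finally, a vertex $x\ne v$ with $\deg_G(x)\le16$ also has degree at most $16$ in
$G^*$. So $N_G(x)\setminus\{v\}$ is rainbow, and (c) follows from the choice of the color of $v$.
\qed

\section{Lower bounds}

The lower bound for star colorings in \cite{MS} comes from a binomial random graph. To obtain a bound
for degenerate colorings we add large cliques. Two cliques of order $j$ with the same colors and a
perfect matching between them form a subgraph of minimum degree $j$ with only $j$ colors.

\begin{lemma}\label{cliques}
Let $q$ be a large integer, $t=\lceil20q\log q\rceil$ and $s=qt$. There is a graph $G$ with $qs$ vertices
and maximum degree at most $3s$ such that $\chi_d(G)\ge qs/2$ and $\chi_s(G)\ge qs/2$.
\end{lemma}

\proof
Take $q$ disjoint cliques of order $s$, and join vertices of different cliques independently with
probability $1/q$. By Chernoff's bound, the maximum degree is at most $3s$ with probability tending to one.

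Consider distinct vertices $a_1,\dots,a_t$ in one clique and distinct vertices $b_1,\dots,b_t$ in another.
Call them a {\em ladder} if $a_ib_j\notin E(G)$ whenever $i>j$. Since $s\le q^3$, the expected number of
ladders is at most
$$q^2s^{2t}e^{-t(t-1)/(2q)}\le\bigl(q^2s^2e^{-(t-1)/(2q)}\bigr)^t\le(2q^{-2})^t=o(1).$$
Fix an outcome with maximum degree at most $3s$ and no ladder.

Take a proper coloring in which two of the cliques share $t$ colors. Name these colors $1,\dots,t$, and let
$a_i$ and $b_i$ be the vertices of color $i$ in the two cliques. Define a digraph on the $t$ colors with an
arc from $i$ to $j$ whenever $a_ib_j\in E(G)$. It has no loops. If it were acyclic, a topological order
would give a ladder. So it has a directed cycle, of length $\ell\ge2$ say.

Consider the $2\ell$ vertices $a_i,b_i$ whose colors are on this cycle. Each has $\ell-1$ neighbors among
them in its own clique and at least one in the other clique. They induce a subgraph of minimum degree at
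least $\ell$ with $\ell$ colors, so the coloring is not degenerate. An arc from $i$ to $j$ also gives the
two-colored path $a_ja_ib_jb_i$, so it is not a star coloring either.

Thus in a degenerate coloring, and in a star coloring, any two cliques share fewer than $t$ colors. The
number of colors is then at least $qs-\binom q2t\ge qs/2$.
\qed

\begin{theorem}\label{lower}
For large $g$, every surface of Euler genus $g$, orientable or not, embeds a graph $G$ with at most $g$
edges such that
$$\min\{\chi_d(G),\chi_s(G)\}=\Omega\bigl(g^{3/5}/(\log g)^{1/5}\bigr).$$
\end{theorem}

\proof
Choose the largest $q$ for which $3qs^2+1\le g$, and take $G$ from Lemma~\ref{cliques}. It has at most
$3qs^2/2$ edges. Using one handle for each edge, and then adding handles or crosscaps, we can embed it in
the given surface. Since $g=\Theta(q^5(\log q)^2)$, we have
$qs=\Theta(q^3\log q)=\Theta(g^{3/5}/(\log g)^{1/5})$.
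\qed

Each of $\chi_d,\chi_s,\chi_{sd},\ch_d,\ch_s$ and $\ch_{sd}$ lies between $\min\{\chi_d,\chi_s\}$ and
$\ch_{sd}$. Theorems~\ref{genus} and \ref{lower} therefore determine the order of all six parameters. The
graphs of Lemma~\ref{cliques} also have $\chi_d=\Omega(\Delta^{3/2}/(\log\Delta)^{1/2})$. So the exponent in
the bound $O(\Delta^{3/2})$ of \cite{MS} cannot be lowered even if the star condition is dropped.

\end{document}
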